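\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,total={170mm,250mm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{The smallest invariant function space for Brownian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'evy, Ciesielski, and Kempka, Schneider and Vyb\'\i ral found successively smaller function spaces that contain almost all Brownian paths. We define a still smaller space by the mean energy of a function over adaptive partitions. We prove that it is the smallest linear space of full Wiener measure that is invariant under exchanging the two halves of dyadic intervals. No norm or topology is assumed on the competing spaces. The result extends to fractional Brownian motion with any Hurst index. For the Brownian sheet we also improve the known spaces, but we show that no smallest invariant space exists in dimension two or higher.\\

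{\em MSC2020 Math Subject Classifications:} 60G17, 60G15, 46E35, 60G60.
\end{abstract}

\tableofcontents

\section{Introduction}

The first sharp description of the regularity of the Wiener process $W$ is due to L\'evy \cite{Levy}: the modulus of continuity of almost every path is of order $\sqrt{h\log(1/h)}$. Ciesielski \cite{Cie}, see also \cite{CKR}, removed the logarithm by measuring the increments in the Orlicz norm of $\Phi_2(t)=\exp(t^2)-1$. This placed the paths in the smaller Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}$. Kamont \cite{Kam} proved the corresponding result for the Brownian sheet.

These spaces control how many Faber coefficients of each level are large, but they ignore where the large ones are. Kempka, Schneider and Vyb\'\i ral \cite{KSV} used local averages to take the positions into account. They obtained proper subspaces $\widetilde A$, $D=\mathfrak D$ and $A(\varepsilon)$ of $B^{1/2}_{\Phi_2,\infty}$ that still contain $W$ almost surely, and analogues of $\widetilde A$ and $A(\varepsilon)$ for the sheet. To our knowledge these are the smallest spaces in the literature; see \cite{Mies} for a recent account. All of them treat the levels one at a time. Open Problem 1 of \cite{KSV} asks what can be gained from the interaction of different levels, as in Triebel-Lizorkin spaces.

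The main aim of this paper is to determine where this sequence of improvements ends. Some symmetry has to be required, since the intersection of all linear spaces of full Wiener measure is the Cameron-Martin space, which is a null set \cite[Section 2.4]{Bog}. We use the following symmetry of $W$. Cut a path at the midpoint of a dyadic interval and run through the two pieces in the opposite order. We call this an \emph{exchange}, and we allow it to be done in any family of dyadic intervals at once. The space $\widetilde A$ is invariant under exchanges. So are the Besov, Triebel-Lizorkin and Besov-Orlicz spaces, when they are described by Faber coefficients.

Let $\cE(I)$ be the space of continuous functions on $I=[0,1]$ with $f(0)=0$ and
\begin{equation}\label{eq:norm}
\|f\|_{\cE}^2=\sup_{\cP}\frac{1}{\#\cP}\sum_{[a,b]\in\cP}\frac{|f(b)-f(a)|^2}{b-a}<\infty,
\end{equation}
where $\cP$ runs over all finite partitions of $I$ into dyadic intervals of arbitrary lengths. Our main result, Theorem \ref{thm:main}, states that for every exchange invariant linear space $X$
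\[
W\in X\ \text{almost surely}\qquad\Longleftrightarrow\qquad \cE(I)\subset X.
\]
The space $\cE(I)$ is itself invariant, and it is strictly smaller than $\widetilde A\cap D$ (Theorem \ref{thm:compare}). It can be described without any reference to the dyadic grid (Theorem \ref{thm:diff}), and each of its elements has slow points (Corollary \ref{cor:slow}). Theorem \ref{thm:fbm} gives the smallest invariant space for fractional Brownian motion. The spaces $A(\varepsilon)$ rely on cancellations and are not invariant. For them we replace the weight $(j-k+1)^\varepsilon$ of \cite{KSV} by $\sqrt{\log(j-k+2)}$ and show that this is optimal (Theorem \ref{thm:weight}).

That $W$ belongs to $\cE(I)$ follows from a counting argument familiar from greedy lattice animals \cite{CGGK} and from model selection over dyadic partitions \cite{Don}. The substance of the theorem is the minimality. We prove that random exchanges turn the coefficients of any $f\in\cE(I)$ into a subgaussian sequence (Proposition \ref{prop:subg}). By a recent theorem of Hua, Song and Tudose \cite{HST}, which builds on \cite{Song,vH}, such a sequence is a multiple of a sum of three standard Gaussian sequences. Thus a rearranged copy of $f$ is a linear combination of three typical Brownian paths. For spaces given by the usual kind of norm, Talagrand's comparison theorem \cite{Tal} can be used instead of \cite{HST}. The idea of meeting a set of large Gaussian measure by constructing a subgaussian distribution is known from discrepancy theory \cite{DGLN}.

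Our second aim is to settle the same question for the Brownian sheet on $Q=[0,1]^d$, $d\ge2$. The natural analogue of $\cE(I)$ is again strictly smaller than the space $\widetilde A(Q)$ of \cite{KSV} (Theorem \ref{thm:sheet}). However, \emph{every} invariant space of full measure can now be improved further (Theorem \ref{thm:none}). If one asks for invariance under all signed permutations within the levels, a smallest space exists in every dimension, and it is the one of Ciesielski and Kamont (Theorem \ref{thm:kamont}).

Section \ref{sec:BM} deals with processes on the interval and Section \ref{sec:sheet} with the Brownian sheet. The probabilistic tools are gathered in Section \ref{sec:facts}.

\section{Regularity of Brownian paths}\label{sec:BM}

All functions are real-valued, and $C_0(I)$ is the space of continuous functions on $I$ that vanish at $0$. Function spaces are always intersected with $C_0(I)$. A random element lies in a set $X$ \emph{almost surely} if $X$ contains a Borel set of full probability. All our ambient spaces are Polish, so this Borel set can be chosen $\sigma$-compact.

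\subsection{Faber coefficients, trees and exchanges}

Let $\D_j$ be the set of closed dyadic subintervals of $I$ of length $2^{-j}$, called intervals of level $j$, and let $\D=\bigcup_{j\ge0}\D_j$. The left and right halves $J^-$ and $J^+$ are the children of $J$. We add one more index and put $\D_*=\D\cup\{*\}$. For $J=[a,b]$ we write $f[J]=f(b)-f(a)$. The Faber coefficients of $f\in C_0(I)$ are
\[
\lambda_*(f)=f(1),\qquad \lambda_J(f)=|J|^{-1/2}\bigl(f[J^-]-f[J^+]\bigr),\quad J\in\D.
\]
If $v_J$ is the hat function of height one on $J$, then
\begin{equation}\label{eq:faber}
f(t)=\lambda_*t+\frac12\sum_{j=0}^\infty2^{-j/2}\sum_{J\in\D_j}\lambda_Jv_J(t)
\end{equation}
with uniform convergence. The sequence $\lambda(W)$ is \emph{standard Gaussian}, i.e., its entries are independent $\mathcal N(0,1)$ variables; see \cite[Section 2.1]{KSV}.

A \emph{tree} is a finite set $T\subset\D$ that contains the parent of each of its elements other than $I$. Bisecting exactly the intervals of $T$ produces a dyadic partition $\cP(T)$ with $\#T+1$ elements, and every dyadic partition arises in this way. Since
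\[
\frac{f[J^-]^2}{|J^-|}+\frac{f[J^+]^2}{|J^+|}=\frac{f[J]^2}{|J|}+\lambda_J(f)^2,
\]
induction on $\#T$ gives
\begin{equation}\label{eq:energy}
\sum_{J\in\cP(T)}\frac{f[J]^2}{|J|}=\lambda_*(f)^2+\sum_{J\in T}\lambda_J(f)^2.
\end{equation}
For a sequence $x$ indexed by $\D$ or $\D_*$ we put
\[
\|x\|_{\tr}^2=\sup_{T\neq\emptyset}\frac1{\#T}\sum_{J\in T}x_J^2,\qquad \fe=\{x\in\R^{\D_*}:\|x\|_\tr<\infty\}.
\]
By \eqref{eq:energy},
\begin{equation}\label{eq:equiv}
\max\bigl(|f(1)|,2^{-1/2}\|\lambda(f)\|_\tr\bigr)\le\|f\|_\cE\le\max\bigl(|f(1)|,\|\lambda(f)\|_\tr\bigr).
\end{equation}
Moreover, $|x_J|\le\sqrt{j+1}\,\|x\|_\tr$ for $J\in\D_j$. Hence \eqref{eq:faber} converges uniformly for all coefficients from $\fe$, the map $\lambda:\cE(I)\to\fe$ is a bijection, and $\|f\|_\infty\le C\|f\|_\cE$.

Let $G$ be the group of bijections of $\D$ that preserve lengths and inclusions. For $g\in G$ put $\theta_J(g)=1$ if $g(J^-)=(gJ)^-$, and $\theta_J(g)=-1$ otherwise. The signs record in which intervals the halves are exchanged. They can be prescribed arbitrarily, and $gJ$ is determined by the signs $\theta_K$ with $K\supsetneq J$. A \emph{random} $g\in G$ is one whose signs are independent and uniform.

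\begin{dfn}
Let $f\in C_0(I)$ and $g\in G$. We denote by $f^g$ the function in $C_0(I)$ with $f^g[J]=f[gJ]$ for all $J\in\D$, if there is one. A set $X\subset C_0(I)$ is \emph{exchange invariant} if $f^g\in X$ whenever $f\in X$ and $f^g$ exists.
\end{dfn}

In terms of coefficients, the definition of $f^g$ reads $\lambda(f^g)=\lambda(f)^g$, where
\[
(x^g)_*=x_*,\qquad (x^g)_J=\theta_J(g)\,x_{gJ}.
\]
As $g$ permutes the trees, $f^g$ exists for every $f\in\cE(I)$ and has the same norm as $f$.

\subsection{The smallest invariant space}

We can now state the main result.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] $\cE(I)$ is an exchange invariant Banach space, and $\P(\|W\|_\cE^2>u)\le3e^{-u/4}$ for $u\ge12$.
\item[(ii)] Let $X$ be any exchange invariant linear subspace of $C_0(I)$. Then $W\in X$ almost surely if, and only if, $\cE(I)\subset X$.
\item[(iii)] Let $N:C_0(I)\to[0,\infty]$ be a Borel measurable seminorm with $N(f^g)=N(f)$ for all $f\in\cE(I)$ and $g\in G$. Then, with an absolute constant $C$,
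\[
N(f)\le C\,\|f\|_\cE\;\E N(W),\qquad f\in\cE(I)\setminus\{0\}.
\]
\end{enumerate}
\end{thm}

The proof rests on the following exponential estimate. It says that a fixed family of weights, placed at random by an element of $G$, rarely finds the large entries of a sequence from $\fe$.

\begin{lem}\label{lem:key}
Let $y:\D\to[0,\infty)$ satisfy $\sum_{J\in T}y_J\le\#T$ for every tree $T$, and let $a:\D\to[0,1]$ be finitely supported. Put $q=3/2$. Then, for a random $g\in G$,
\[
\E\,q^{\sum_Ja_Jy_{gJ}}\le\exp\Bigl(2\sum_Ja_J\Bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1.} For $0\le\rho\le1$ and $u\ge0$ let $\Psi(\rho,u)=1+\rho(q^u-1)$. This function is non-decreasing in both variables, and it satisfies
\begin{gather}
q^{\rho u}\le\Psi(\rho,u),\label{eq:P1}\\
\tfrac12\bigl[\Psi(\rho,u)\Psi(\rho',u')+\Psi(\rho',u)\Psi(\rho,u')\bigr]\le\Psi\bigl(\tfrac{\rho+\rho'}2,u+u'\bigr),\label{eq:P2}\\
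\Psi(\rho,u+1)\le e^{\rho/2}\,\Psi\bigl(\min(1,q\rho),u\bigr).\label{eq:P3}
\end{gather}
Inequality \eqref{eq:P1} is convexity in $\rho$. For \eqref{eq:P2} put $z=q^u-1$, $z'=q^{u'}-1$ and $\bar\rho=(\rho+\rho')/2$. The two sides are $1+\bar\rho(z+z')+\rho\rho'zz'$ and $1+\bar\rho(z+z')+\bar\rho zz'$, and $\rho\rho'\le\bar\rho$. Finally, \eqref{eq:P3} follows from the identity
\[
\Psi(\rho,u+1)=\Bigl(1+\frac\rho2\Bigr)\Psi\Bigl(\frac{q\rho}{1+\rho/2},u\Bigr),
\]
in which $q\rho/(1+\rho/2)\le\min(1,q\rho)$.

\emph{Step 2.} Choose $n$ such that $a$ vanishes on the levels $n,n+1,\dots$. On these levels put $u_J=r_J=\rho_J=0$. On the levels $n-1,\dots,0$ define successively
\begin{gather*}
u_K=\max(0,\,y_K-1+u_{K^-}+u_{K^+}),\\
r_J=\max\Bigl(a_J,\frac{\rho_{J^-}+\rho_{J^+}}2\Bigr),\qquad \rho_J=\min(1,qr_J),
\end{gather*}
and let $R_J=\sum_{L\subset J}r_L$. By induction, $u_K$ is the maximum of $\sum_{L\in S}(y_L-1)$ over all trees $S$ with root $K$ on the levels below $n$, the empty tree included. So our assumption gives $u_I=0$. Summing the inequalities $r_J\le a_J+\frac34(r_{J^-}+r_{J^+})$ over $J$, we get
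\begin{equation}\label{eq:R}
R_I\le4\sum_Ja_J.
\end{equation}

\emph{Step 3.} For $J,K$ of the same level, let $Z(J,K)$ be the expectation of $q^{\sum_{L\subset J}a_Ly_{gL}}$, where $g$ maps the dyadic subintervals of $J$ onto those of $K$ by independent uniform exchanges. Then $Z=1$ on level $n$, and conditioning on the exchange in $J$ gives
\[
Z(J,K)=q^{a_Jy_K}\cdot\tfrac12\bigl[Z(J^-,K^-)Z(J^+,K^+)+Z(J^+,K^-)Z(J^-,K^+)\bigr].
\]
We claim that
\begin{equation}\label{eq:claim}
Z(J,K)\le e^{R_J/2}\,\Psi(\rho_J,u_K).
\end{equation}
This holds on level $n$. Suppose that it holds for the children of $J$ and $K$. We use \eqref{eq:P1} and \eqref{eq:P2}, and then \eqref{eq:P2} once more with $\rho=\rho'=r_J$, to obtain
\begin{align*}
Z(J,K)&\le e^{(R_{J^-}+R_{J^+})/2}\,\Psi(r_J,y_K)\,\Psi(r_J,u_{K^-}+u_{K^+})\\
&\le e^{(R_{J^-}+R_{J^+})/2}\,\Psi(r_J,u_K+1).
\end{align*}
Now \eqref{eq:P3} gives \eqref{eq:claim}. The lemma follows from \eqref{eq:claim} with $J=K=I$, from $u_I=0$, and from \eqref{eq:R}.
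\end{proof}

Subgaussian sequences are defined in Definition \ref{dfn:subg}.

\begin{prop}\label{prop:subg}
Let $x\in\fe$ with $|x_*|\le1$ and $\|x\|_\tr\le1$. Let $g\in G$ be random, and let $\theta$ be an independent uniform sign. Then $\theta x^g$ is $4$-subgaussian.
\end{prop}

\begin{proof}
Let $\phi$ be finitely supported on $\D$, and put
\[
M=\sum_J\phi_J\theta_J(g)x_{gJ},\qquad \Pi=\prod_J\cosh(2\phi_Jx_{gJ}).
\]
For $J\in\D_j$, the value $x_{gJ}$ depends only on the signs of the levels less than $j$. Integrating out the signs level by level, starting with the finest one, we find $\E(e^{2M}/\Pi)=1$. By the Cauchy-Schwarz inequality, $\E e^M\le(\E\,\Pi)^{1/2}$.

Let $c=\log(3/2)$ and $a_J=\min(1,2\phi_J^2/c)$. For every real $z$,
\[
\log\cosh(2\phi_Jz)\le c\,a_Jz^2+\phi_J^2/c.
\]
If $a_J<1$, this follows from $\log\cosh t\le t^2/2$. If $a_J=1$, it follows from $\log\cosh t\le|t|$ and $2|\phi_Jz|\le cz^2+\phi_J^2/c$. Lemma \ref{lem:key} with $y_J=x_J^2$ therefore gives $\E\,\Pi\le\exp(5\|\phi\|_2^2/c)$, and so $\E e^{\pm M}\le\exp(7\|\phi\|_2^2)$. Averaging over $\theta$, we get for every real $\phi_*$
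\[
\E e^{\theta(\phi_*x_*+M)}\le\cosh(\phi_*)\,e^{7\|\phi\|_2^2}\le e^{8(\phi_*^2+\|\phi\|_2^2)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:seq}
Let $\cX\subset\R^{\D_*}$ be a linear space that is stable under all maps $x\mapsto x^g$ and contains a standard Gaussian sequence almost surely. Then $\fe\subset\cX$.
\end{cor}

\begin{proof}
Let $x\in\fe$. By Proposition \ref{prop:subg} and Corollary \ref{cor:three}, $\theta x^g\in\cX$ almost surely. In particular, $x^g\in\cX$ for at least one $g$. Then $x=(x^g)^{g^{-1}}\in\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The norm is a supremum of seminorms that are continuous on $C_0(I)$, and it dominates a multiple of the uniform norm. Hence $\cE(I)$ is complete and is a Borel subset of $C_0(I)$. Its invariance was noted above. The number of dyadic partitions with $n$ elements is a Catalan number, which is at most $4^{n-1}$. By \eqref{eq:energy} and Lemma \ref{lem:gauss}(i),
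\[
\P(\|W\|_\cE^2>u)\le\sum_{n=1}^\infty4^{n-1}\bigl(\sqrt2e^{-u/4}\bigr)^n\le3e^{-u/4},\qquad u\ge12.
\]

(ii) If $\cE(I)\subset X$, then (i) applies. Conversely, let $W\in X$ almost surely. Then $X\cap\cE(I)$ contains a $\sigma$-compact set of full measure, and its image under the continuous map $\lambda$ is again $\sigma$-compact. So $\cX=\lambda(X\cap\cE(I))$ satisfies the assumptions of Corollary \ref{cor:seq}. This gives $\cX=\fe$, that is, $\cE(I)\subset X$.

(iii) Let $\|f\|_\cE=2^{-1/2}$. By \eqref{eq:equiv}, Proposition \ref{prop:subg} and Corollary \ref{cor:three}, the random function $\frac\kappa4\theta f^g$ is distributed as a sum of three Wiener processes, which need not be independent. Taking the expectation of $N$, we get $\frac\kappa4N(f)\le3\,\E N(W)$.
\end{proof}

\begin{rem}
Suppose that $N=\sup_i|\ell_i|$, where the countably many functionals $\ell_i$ are finite linear combinations of Faber coefficients. Then (iii) does not need \cite{HST}. Indeed, Talagrand's theorem \cite{Tal} states that $\E\sup_i|\ell_i(Y)|\le C\,\E\sup_i|\ell_i(\xi)|$ if $Y$ is $1$-subgaussian and $\xi$ is standard Gaussian, and we can combine it directly with Proposition \ref{prop:subg}. By Fernique's theorem, this also gives (ii) for $X=\{N<\infty\}$.
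\end{rem}

\subsection{Characterizations by differences}

We next show that $\cE(I)$ does not depend on the dyadic grid. Let $3J$ be the closed interval concentric with $J$ and three times as long. With $\Delta_h^2f(t)=f(t+2h)-2f(t+h)+f(t)$ we put
\[
\beta_J(f)=|J|^{-1/2}\sup\bigl\{|\Delta_h^2f(t)|:\ t,\,t+2h\in3J\cap I\bigr\}.
\]
A partition $0=t_0<\dots<t_n=1$ is called \emph{graded} if the lengths of any two neighbouring intervals differ at most by a factor of $2$.

\begin{thm}\label{thm:diff}
For $f\in C_0(I)$ we have, with absolute constants,
\[
\|f\|_\cE\approx|f(1)|+\|\beta(f)\|_\tr\approx\sup\Bigl(\frac1n\sum_{i=1}^n\frac{|f(t_i)-f(t_{i-1})|^2}{t_i-t_{i-1}}\Bigr)^{1/2},
\]
where the supremum is taken over all graded partitions.
\end{thm}

\begin{proof}
\emph{Step 1.} Clearly $|\lambda_J|\le\beta_J$. For the converse, let $J\in\D_j$. Let $m_i(J)$ be the largest $|\lambda_K|$ among those $K\in\D_i$ that have an endpoint or their midpoint in $3J$, and let $m_i(J)=0$ if there is no such $K$. For $i\ge j$, the $i$th term of \eqref{eq:faber} is bounded on $3J\cap I$ by $\frac122^{-i/2}m_i(J)$. For $i<j$, at most three functions $v_K$, $K\in\D_i$, are not affine on $3J$. The corresponding $K$ enter the definition of $m_i(J)$, and $v_K$ has Lipschitz constant $2^{i+1}$. Therefore
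\begin{equation}\label{eq:beta}
\beta_J\le C\sum_{i=0}^\infty2^{-|i-j|/2}m_i(J).
\end{equation}

Fix a tree $T$ and an integer $s$. For $J\in T\cap\D_j$ with $j+s\ge0$ and $m_{j+s}(J)>0$, choose an interval $K(J)$ at which this maximum is attained. Each $K$ is chosen at most $12$ times. A dyadic interval of level $l\le j$ containing $K(J)$ meets $3J'$, where $J'\in T$ is the ancestor of $J$ of level $l$, and only five intervals of level $l$ meet $3J'$. At most $|s|$ dyadic intervals containing $K(J)$ have a level greater than $j$. So all the $K(J)$ lie in a tree with at most $(5+|s|)\#T$ elements, and
\[
\sum_J\lambda_{K(J)}^2\le12(5+|s|)\,\#T\,\|\lambda\|_\tr^2.
\]
Together with \eqref{eq:beta} and Minkowski's inequality, this gives $\|\beta\|_\tr\le C\|\lambda\|_\tr$. The first equivalence now follows from \eqref{eq:equiv}.

\emph{Step 2.} Let the intervals $P_i=[t_{i-1},t_i]$ form a graded partition, and let $T$ be the tree of dyadic intervals that contain some $P_i$. We show that $\#T\le Cn$. At least half of the elements $J\in T$ have a child outside $T$. Such a child is covered by at most two of the $P_k$, so $J$ meets some $P_k$ with $|P_k|\ge|J|/4$. This $P_k$ lies in $J$ or is a neighbour of some $P_i\subset J$, so $|P_k|\le2|J|$. Each $P_k$ arises in this way from a bounded number of intervals $J$, and the bound follows.

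Let $f_T$ be the piecewise linear interpolant of $f$ on $\cP(T)$. Then
\[
\sum_i\frac{f_T[P_i]^2}{|P_i|}\le\int_0^1|f_T'|^2\le(\#T+1)\|f\|_\cE^2.
\]
The remainder $r=f-f_T$ vanishes at the endpoints of each $L\in\cP(T)$. Take the second difference centred at a maximum point of $|r|$ in $L$ and reaching the nearer endpoint. It shows that $|r|\le|L|^{1/2}\beta_L$ on $L$. Choose $L_i\in\cP(T)$ with $t_i\in L_i$. As $L_i\notin T$, it contains no other $t_k$. So the $L_i$ are distinct, and $|L_i|\le3|P_k|$ whenever $t_i\in P_k$. Since $T\cup\cP(T)$ is a tree,
\[
\sum_i\frac{r[P_i]^2}{|P_i|}\le12\sum_i\beta_{L_i}^2\le12(2\#T+1)\|\beta\|_\tr^2.
\]
By Step 1, the supremum in the theorem is at most $C\|f\|_\cE$.

\emph{Step 3.} Given a tree $T$, let $T'$ consist of all dyadic intervals that meet an element of $T$ of the same length. Then $T'\supset T$ is a tree with $\#T'\le3\#T$. In view of \eqref{eq:energy}, it remains to check that $\cP(T')$ is graded. Suppose that $L,L'\in\cP(T')$ are neighbours and $|L'|\le|L|/4$. The ancestor of $L'$ of length $|L|/2$ belongs to $T'$, so it meets some $K\in T$ of that length. The parent of $K$ belongs to $T$, has length $|L|$, and meets $L$. Hence $L\in T'$, which contradicts $L\in\cP(T')$.
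\end{proof}

As an illustration, we show that the existence of slow points of Brownian motion, due to Kahane (see \cite{Kah}), is a deterministic consequence of $W\in\cE(I)$.

\begin{cor}\label{cor:slow}
Let $f\in\cE(I)$. Then every $J_0\in\D$ contains a point $t$ with $f(t+h)-f(t)=O(|h|^{1/2})$ as $h\to0$.
\end{cor}

\begin{proof}
Let $J_0\in\D_j$ and $M>\sqrt{j+2}\,\|\beta(f)\|_\tr$. Suppose that every infinite chain of successive halves starting at $J_0$ contains an interval with $\beta_J>M$. By K\"onig's lemma, $J_0$ is then partitioned into finitely many, say $n$, such intervals. With their ancestors they form a tree with $2n-1+j\le(j+2)n$ elements, which contradicts the choice of $M$. So $\beta_J\le M$ along some chain. At its limit point $t$ we have $|\Delta_h^2f(t)|\le2M|h|^{1/2}$ for small $|h|$. It remains to use
\[
f(t+h)-f(t)=2^{-n}\bigl(f(t+2^nh)-f(t)\bigr)-\sum_{i=0}^{n-1}2^{-i-1}\Delta^2_{2^ih}f(t),
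\]
with $n$ chosen so that $2^n|h|$ is comparable to a small fixed number.
\end{proof}

\subsection{Comparison with the known spaces}\label{sec:compare}

Let $h^*$ be the non-increasing rearrangement of a function $h$, and put
\[
\|h\|_{(\alpha)}=\sup_{0<t<1}\frac{h^*(t)}{\sqrt{1+\alpha\log(1/t)}},\qquad0<\alpha\le1.
\]
For a sequence $x$ let $F_jx=\sum_{J\in\D_j}x_J\chi_J$, and write $f_j=F_j\lambda(f)$. Let $A_k$ be the operator of averaging over the intervals of $\D_k$. Up to the equivalences of \cite[Section 4.4]{KSV}, the spaces of that paper are defined by the finiteness of
\begin{align*}
\|f\|_{\widetilde A}&=\sup_{0\le k\le j}\bigl\|A_k|f_j|\bigr\|_{(2^{k-j})},\\
\|f\|_D&=\sup_{0\le k\le j}2^{j/2}\bigl\|A_k|\Delta^2_{2^{-j-1}}f|\bigr\|_{(2^{k-j})},\\
\|f\|_{A(w)}&=\sup_{0\le k\le j}\frac{2^{(j-k)/2}}{w(j-k)}\|A_kf_j\|_{(1)}.
\end{align*}
Here differences that leave $I$ are set to zero, and $A(\varepsilon)$ is the space $A(w)$ with $w(n)=(n+1)^\varepsilon$. The space $\mathfrak D$ coincides with $D$ by \cite[Theorem 15]{KSV}.

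\begin{thm}\label{thm:compare}
We have $\|f\|_{\widetilde A}+\|f\|_D\le C\|f\|_\cE$. There is a function that belongs to $\widetilde A$, to $D$ and to $A(w)$ with $w\equiv1$, but not to $\cE(I)$.
\end{thm}

\begin{proof}
\emph{Step 1.} We claim that for every sequence $x$ and $0\le k\le j$
\begin{equation}\label{eq:level}
\bigl\|A_k|F_jx|\bigr\|_{(2^{k-j})}\le C\,\|x\,\mathbf 1_{\D_j}\|_\tr.
\end{equation}
Put $b=2^{j-k}$. Take $s$ intervals of $\D_k$ that carry the $s$ largest values of $A_k|F_jx|$, and let $S$ be the set of their $sb$ subintervals of level $j$. The smallest tree containing $S$ has at most
\begin{equation}\label{eq:hull}
\sum_{l=0}^k\min(s,2^l)+2sb\le Cs\bigl(b+\log(2^k/s)\bigr)
\end{equation}
elements. The square of the $s$th largest value is therefore at most
\[
\frac1{sb}\sum_{J\in S}x_J^2\le C\bigl(1+b^{-1}\log(2^k/s)\bigr)\|x\,\mathbf 1_{\D_j}\|_\tr^2,
\]
which is \eqref{eq:level}. The choice $x=\lambda(f)$ gives the estimate of $\|f\|_{\widetilde A}$. Since $2^{j/2}|\Delta^2_{2^{-j-1}}f|\le F_j\beta(f)$ almost everywhere, the choice $x=\beta(f)$ and Theorem \ref{thm:diff} give the estimate of $\|f\|_D$.

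\emph{Step 2.} Let $f$ have the coefficients $\lambda_{[0,2^{-j}]}=\sqrt j$, $j\ge0$, and let all others be zero. The trees $\{[0,2^{-j}]:j<n\}$ show that $f\notin\cE(I)$. On the other hand, $\sum_{J\in\D_j}\lambda_J^2=j$ and $\sum_{J\in\D_j}m_i(J)^2\le12i$. So \eqref{eq:beta} gives $\sum_{J\in\D_j}\beta_J^2\le C(j+1)$. A tree that meets $\D_j$ has at least $j+1$ elements, and hence $f\in\widetilde A\cap D$ by \eqref{eq:level}. Finally,
\[
2^{(j-k)/2}\|A_kf_j\|_{(1)}=2^{(k-j)/2}\sqrt{j/(1+k\log2)}\le C,
\]
because $j\le(k+1)(j-k+1)$.
\end{proof}

\begin{rem}
For $f\in C_0(I)$, the sequences of functions $(|f_j|)_{j\ge0}$ and $(|(f^g)_j|)_{j\ge0}$ have the same joint distribution on $I$. So Theorem \ref{thm:main} applies to every space of Triebel-Lizorkin type, i.e., to every space obtained by applying a norm in $j$ to $|f_j(t)|$ and then a rearrangement invariant norm in $t$. All regularity statements of the kind proposed in \cite[Open Problem 1]{KSV} are thus consequences of $W\in\cE(I)$. For example, the trees consisting of a single chain give, for the step functions $f_j=F_j\lambda(W)$,
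\[
\Bigl\|\sup_{n\ge1}\frac1n\sum_{j<n}|f_j|^2\Bigr\|_\infty<\infty\quad\text{almost surely}.
\]
\end{rem}

The function with $\lambda_J=1$ for all $J$ lies in $\cE(I)$ but in none of the spaces $A(\varepsilon)$. These spaces therefore have to be treated separately.

\begin{thm}\label{thm:weight}
Let $w:\N_0\to(0,\infty)$. Then $W\in A(w)$ almost surely if
\begin{equation}\label{eq:w}
\sum_{n=0}^\infty e^{-Mw(n)^2}<\infty\quad\text{for some }M>0,
\end{equation}
and $W\notin A(w)$ almost surely otherwise. For non-decreasing $w$, condition \eqref{eq:w} is equivalent to $w(n)\ge c\sqrt{\log(n+2)}$ with some $c>0$.
\end{thm}

\begin{proof}
Let $f=W$. As observed in \cite{KSV}, $2^{(j-k)/2}A_kf_j$ has the same distribution as $f_k$. If \eqref{eq:w} holds, then $\inf w>0$, and Lemma \ref{lem:gauss}(ii) gives for large $u$
\[
\P(\|W\|_{A(w)}>u)\le\sum_{n,k\ge0}(e2^k)^{-u^2w(n)^2/4}\le2\sum_{n\ge0}e^{-u^2w(n)^2/4}.
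\]
This tends to zero as $u\to\infty$. On the other hand, the constants $\eta_j=2^{j/2}A_0f_j$ are independent $\mathcal N(0,1)$ variables, and $\P(|\eta_j|>t)\ge ce^{-t^2}$. If \eqref{eq:w} fails, the second Borel-Cantelli lemma shows that $\sup_j|\eta_j|/w(j)=\infty$ almost surely. For non-decreasing $w$, condition \eqref{eq:w} implies that $(n+1)e^{-Mw(n)^2}$ is bounded, which gives the lower bound on $w$. The converse is clear.
\end{proof}

Thus, for $w(n)=\sqrt{\log(n+2)}$, almost all paths lie in $\cE(I)\cap A(w)$. This space is strictly smaller than the intersection of all the spaces of \cite{KSV}.

\subsection{Other processes}

Let $B_H$ be the fractional Brownian motion with Hurst index $0<H<1$. We put $\lambda^H_*=\lambda_*$ and $\lambda_J^H=|J|^{1/2-H}\lambda_J$, and define
\[
\cE^H(I)=\{f\in C_0(I):\lambda^H(f)\in\fe\}.
\]
As before, $\lambda^H:\cE^H(I)\to\fe$ is a bijection with $\lambda^H(f^g)=\lambda^H(f)^g$. The law of $B_H$ is not preserved by exchanges if $H\ne1/2$, but the conclusion of Theorem \ref{thm:main} persists.

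\begin{thm}\label{thm:fbm}
Let $0<H<1$, and let $X$ be an exchange invariant linear subspace of $C_0(I)$. Then $B_H\in X$ almost surely if, and only if, $\cE^H(I)\subset X$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\eta=\lambda^H(B_H)$ and $s=1/2-H$. We show that there are $c,C>0$ with
\begin{equation}\label{eq:cov}
c^2\|\phi\|_2^2\le\E\langle\phi,\eta\rangle^2\le C^2\|\phi\|_2^2
\end{equation}
for all finitely supported $\phi$. We have $\langle\phi,\eta\rangle=\int\psi\,dB_H$ with $\psi=\phi_*\chi_I+\sum_J\phi_J|J|^sh_J$, where $h_J$ is the $L_2$-normalized Haar function. The variance of this integral is a constant multiple of $\int|\widehat\psi(\tau)|^2|\tau|^{2s}d\tau$, see \cite{PT}.

Since $\psi$ is supported in $I$, we have $|\widehat\psi(\tau)|\le C\|\psi\|_{H^s(\R)}$ for $|\tau|\le1$. The frequencies $|\tau|\le\delta$ therefore contribute at most $C(\delta+\delta^{2s+1})\|\psi\|_{H^s}^2$ to this integral and to $\|\psi\|_{H^s}^2$. Fixing $\delta$ small, we see that the two quantities are equivalent. As $|s|<1/2$, the Haar characterization of the Sobolev space $H^s(\R)$ \cite[Chapter 2]{Tri} gives $\|\psi\|_{H^s}\approx\|\phi\|_2$, and \eqref{eq:cov} follows.

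\emph{Step 2.} By the upper bound, $\eta$ is subgaussian. Hence $\eta\in\fe$ almost surely by Theorem \ref{thm:main}(i) and Corollary \ref{cor:three}, which means that $B_H\in\cE^H(I)$ almost surely.

Now let $B_H\in X$ almost surely, so that $\cX=\lambda^H(X\cap\cE^H(I))$ contains $\eta$ almost surely. Let $\xi$ be standard Gaussian. By the lower bound, there is an independent centred Gaussian sequence $\zeta$ such that both $c\xi+\zeta$ and $c\xi-\zeta$ are distributed as $\eta$. Their sum is $2c\xi$, so $\xi\in\cX$ almost surely. Corollary \ref{cor:seq} gives $\cX=\fe$.
\end{proof}

\begin{rem}
Let $M_t=\int_0^t\sigma_s\,dW_s$ with $\sigma$ progressively measurable and $|\sigma|\le1$. For $\psi=\phi_*\chi_I+\sum_J\phi_Jh_J$, the integral $\langle\phi,\lambda(M)\rangle=\int\psi\sigma\,dW$ has quadratic variation at most $\|\phi\|_2^2$. So $\lambda(M)$ is $1$-subgaussian, and $M\in\cE(I)$ almost surely by Corollary \ref{cor:three}. The Besov-Orlicz regularity of such integrals is known, see \cite{OV}.
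\end{rem}

\section{Path regularity of Brownian sheets}\label{sec:sheet}

Let $Q=[0,1]^d$, and let $B$ be the Brownian sheet, i.e., the continuous centred Gaussian field with covariance $\prod_i\min(s_i,t_i)$. Its paths lie in the space $C_0(Q)$ of continuous functions that vanish whenever one coordinate is zero.

\subsection{Coefficients and new function spaces}

The Faber coefficients of $f\in C_0(Q)$ are given by the functionals $\lambda_R=\lambda_{R_1}\otimes\dots\otimes\lambda_{R_d}$, where $R\in\Lambda=\D_*^d$. They determine $f$ through the tensor product version of \eqref{eq:faber}. Since the covariance is a product, $\lambda(B)$ is standard Gaussian; cf.\ \cite[Section 3.1]{KSV}.

We regard $*$ as the parent of $I$, give it the level $-1$, and put $\chi_*=\chi_I$. For $j\in\{-1,0,1,\dots\}^d$, the set $\Lambda_j$ of indices of level $j$ has $2^{|j|}$ elements, where $|j|=\sum_i\max(j_i,0)$. The functions $f_j$ and the averages $A_k$ are defined as before. The spaces $\widetilde A(Q)$ and $A(w)(Q)$ are defined as in Section \ref{sec:compare}, with $|j|-|k|$ in place of $j-k$ and with $\min(j_i,0)\le k_i\le j_i$. (In \cite[Section 3.4]{KSV} the value $k_i=-1$ is formally admitted also for $j_i\ge0$. We use the range treated in the proof given there.)

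The group $G^d$ acts by exchanges in each variable. With $g_i*=*$ and $\theta_*=1$, it acts on the coefficients by $(x^g)_R=\prod_i\theta_{R_i}(g_i)\cdot x_{gR}$. Exchange invariance is defined accordingly.

Two indices are \emph{adjacent} if they differ in exactly one coordinate, in which one is the parent of the other. An \emph{animal} is a finite connected subset of $\Lambda$ that contains $(*,\dots,*)$.

\begin{dfn}
The space $\cE(Q)$ consists of all $f\in C_0(Q)$ with
\[
\|f\|_{\cE(Q)}^2=\sup_{U\text{ animal}}\frac1{\#U}\sum_{R\in U}\lambda_R(f)^2<\infty.
\]
\end{dfn}

For $d=1$ this is the norm \eqref{eq:norm}, by \eqref{eq:energy}.

\begin{thm}\label{thm:sheet}
\begin{enumerate}
\item[(i)] $\cE(Q)$ is an exchange invariant Banach space that contains $B$ almost surely. It is continuously and strictly embedded in $\widetilde A(Q)$.
\item[(ii)] $B\in A(w)(Q)$ almost surely if, and only if, $\sum_n(n+1)^{d-1}e^{-Mw(n)^2}<\infty$ for some $M>0$. For non-decreasing $w$ this means $w(n)\ge c\sqrt{\log(n+2)}$.
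\end{enumerate}
\end{thm}

\begin{proof}
(i) We have $|\lambda_R(f)|\le\sqrt{|j|+d+1}\,\|f\|_{\cE(Q)}$ on $\Lambda_j$, so the norm dominates a multiple of the uniform norm. Completeness follows as for $d=1$. The group $G^d$ permutes the animals, which gives the invariance. Each index has at most $3d$ neighbours, and an animal with $n$ elements is the range of a walk of $2(n-1)$ steps from the root. So there are at most $(3d)^{2n}$ such animals. By Lemma \ref{lem:gauss}(i),
\[
\P(\|B\|_{\cE(Q)}^2>u)\le\sum_{n\ge1}\bigl(9d^2\sqrt2e^{-u/4}\bigr)^n\to0\quad\text{as }u\to\infty.
\]

For the embedding we repeat Step 1 of the proof of Theorem \ref{thm:compare} with $b=2^{|j|-|k|}$. Let $S\subset\Lambda_j$ be the set of the $sb$ descendants of $s$ indices of level $k$. Join $(-1,\dots,-1)$ to $k$, and $k$ to $j$, by a chain of levels $l$ in which each step raises one coordinate by one. The ancestors of the elements of $S$ on the levels of this chain form an animal. Along the chain, $|l|$ takes each value at most $d+1$ times. So the animal has at most
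\[
(d+1)\Bigl(\sum_{m=0}^{|k|}\min(s,2^m)+2sb\Bigr)
\]
elements. This replaces \eqref{eq:hull}, and the rest of the argument is unchanged. If $f$ is the example from Theorem \ref{thm:compare}, then $f(t_1)t_2\cdots t_d$ belongs to $\widetilde A(Q)$ but not to $\cE(Q)$.

(ii) There are at most $2^d(m+1)^{d-1}(n+1)^{d-1}$ admissible pairs $(j,k)$ with $|k|=m$ and $|j|-|k|=n$. Moreover, $\sum_m(m+1)^{d-1}(e2^m)^{-v}\le C_de^{-v}$ for $v\ge2$. Sufficiency now follows as in Theorem \ref{thm:weight}. For necessity we use the independent $\mathcal N(0,1)$ variables $2^{|j|/2}A_0f_j$ with $f=B$ and $j\in\N_0^d$. At least $c_d(n+1)^{d-1}$ of them have $|j|=n$. The statement on non-decreasing weights follows as before.
\end{proof}

\subsection{Existence of a smallest space}

In contrast to the case $d=1$, the space $\cE(Q)$ is not optimal for $d\ge2$, and neither is any other invariant space. The reason is that the level $(n,\dots,n)$ carries $2^{dn}$ coefficients, while the exchanges on this level depend on fewer than $d2^n$ signs.

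\begin{thm}\label{thm:none}
Let $d\ge2$, and let $X\subset C_0(Q)$ be any set with $B\in X$ almost surely. Then there is an exchange invariant Banach space $X'\hookrightarrow C_0(Q)$, whose norm is a non-decreasing function of the $|\lambda_R|$, such that $B\in X'$ almost surely and $X\not\subset X'$.

Consequently, there is no minimal exchange invariant linear space, and no minimal exchange invariant Banach space embedded in $C_0(Q)$, that contains $B$ almost surely.
\end{thm}

\begin{proof}
The number $\nu_n$ of indices $R\in\Lambda_{(n,\dots,n)}$ with $|\lambda_R(B)|\ge\sqrt n$ is binomial, with mean
\[
\mu_n\ge c\,4^ne^{-n/2}n^{-1/2}.
\]
Since $\sqrt e<2$, we have $\mu_n/2^n\to\infty$. Chebyshev's inequality gives $\P(\nu_n<\mu_n/2)\le4/\mu_n$, which is summable. Hence we can find $f\in X$, an integer $n_0$, and sets $S_n\subset\Lambda_{(n,\dots,n)}$ for $n\ge n_0$, such that $\#S_n=2^n$ and $|\lambda_R(f)|\ge\sqrt n$ on $S_n$. We fix them and define
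\[
N(h)^2=\sup_{n\ge n_0}\ \max_{g\in G^d}\ 2^{-n}\sum_{R\in gS_n}\lambda_R(h)^2.
\]
Then $N(f)=\infty$. There are at most $2^{d2^n}$ different sets $gS_n$, so Lemma \ref{lem:gauss}(i) gives
\[
\P(N(B)^2>u)\le\sum_{n\ge n_0}\bigl(2^d\sqrt2e^{-u/4}\bigr)^{2^n}\to0\quad\text{as }u\to\infty.
\]
The space $X'$ with the norm $\|\cdot\|_{\cE(Q)}+N$ has the required properties. For the last statement, pass from $X$ to $X\cap X'$.
\end{proof}

With a larger symmetry group, a smallest space exists in every dimension. The Besov-Orlicz space of Ciesielski ($d=1$) and Kamont ($d\ge2$) is
\[
S^{1/2}_{\Phi_2,\infty}B(Q)=\Bigl\{f\in C_0(Q):\sup_j\|f_j\|_{(1)}<\infty\Bigr\}.
\]
We call $X\subset C_0(Q)$ \emph{levelwise symmetric} if it contains every function of $C_0(Q)$ that is obtained from an element of $X$ by changing signs of coefficients and permuting the coefficients within each level.

\begin{thm}\label{thm:kamont}
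Let $d\ge1$. A levelwise symmetric linear space $X$ contains $B$ almost surely if, and only if, $S^{1/2}_{\Phi_2,\infty}B(Q)\subset X$.
\end{thm}

\begin{proof}
Sufficiency is the result of \cite{Cie,Kam}; it also follows from Lemma \ref{lem:gauss}(ii). Conversely, let $\sup_j\|f_j\|_{(1)}\le1$ and $x=\lambda(f)$. Put $Y_R=\theta_Rx_{\pi R}$, with independent uniform signs $\theta_R$ and an independent uniform permutation $\pi$ on each level. Then $\P(|x_{\pi R}|>u)\le e^{1-u^2}$, so $\E\cosh(ax_{\pi R})\le e^{Ca^2}$ for all real $a$. The entries of a uniformly permuted vector are negatively associated \cite{JP}. Hence the expectation of a product of non-negative non-decreasing functions of the $|x_{\pi R}|$ is at most the product of the expectations, and
\[
\E e^{\langle\phi,Y\rangle}=\E\prod_R\cosh(\phi_Rx_{\pi R})\le e^{C\|\phi\|_2^2}.
\]
By Corollary \ref{cor:three}, $Y\in\lambda(X)$ almost surely. Undoing the signs and the permutation for one such outcome, we get $f\in X$.
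\end{proof}

\section{Facts about Gaussian and subgaussian sequences}\label{sec:facts}

\subsection{Tail bounds}

The following estimates are standard; (ii) is a variant of the bounds in \cite[Section 4.1]{KSV}.

\begin{lem}\label{lem:gauss}
Let $\xi_1,\dots,\xi_n$ be independent $\mathcal N(0,1)$ variables.
\begin{enumerate}
\item[(i)] $\P(\sum_i\xi_i^2>un)\le(\sqrt2e^{-u/4})^n$ for $u>0$.
\item[(ii)] If $h$ takes the values $\xi_1,\dots,\xi_n$ on disjoint sets of measure $1/n$, then $\P(\|h\|_{(1)}>u)\le(en)^{-u^2/4}$ for $u\ge\sqrt8$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Markov's inequality with $\E e^{\xi_1^2/4}=\sqrt2$. For (ii), let $\xi_m^*$ be the $m$th largest of the $|\xi_i|$, so that $\|h\|_{(1)}=\max_m\xi_m^*/\sqrt{\log(en/m)}$. We use $\binom nm\le(en/m)^m$, $\P(|\xi_1|>t)\le e^{-t^2/2}$ and $(en/m)^m\ge en$ to get
\[
\P\bigl(\xi_m^*>u\sqrt{\log(en/m)}\bigr)\le(en/m)^{m(1-u^2/2)}\le(en)^{1-u^2/2}.
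\]
The sum over $m\le n$ is at most $(en)^{2-u^2/2}\le(en)^{-u^2/4}$.
\end{proof}

\subsection{Sums of three Gaussian sequences}

Let $\Lambda$ be a countable set, and give $\R^\Lambda$ the product topology.

\begin{dfn}\label{dfn:subg}
A random element $Y$ of $\R^\Lambda$ is \emph{$\sigma$-subgaussian} if $\E e^{\langle\phi,Y\rangle}\le e^{\sigma^2\|\phi\|_2^2/2}$ for all finitely supported $\phi$.
\end{dfn}

Such a sequence is centred, and $\P(|\langle\phi,Y\rangle|\ge t)\le2e^{-t^2/(2\sigma^2)}$ for $\|\phi\|_2=1$. We use the following result of Hua, Song and Tudose.

\begin{thm}[{\cite[Corollary 1.2]{HST}}]\label{thm:HST}
There is an absolute constant $\kappa>0$ with the following property. Let $n\ge1$, and let $Y$ be a centred random vector in $\R^n$ with $\P(|\langle v,Y\rangle|\ge t)\le2e^{-t^2/2}$ for all unit vectors $v$ and all $t\ge0$. Then there are three standard Gaussian vectors in $\R^n$, defined on one probability space and not necessarily independent, whose sum has the distribution of $\kappa Y$.
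\end{thm}

\begin{cor}\label{cor:three}
Let $Y$ be $\sigma$-subgaussian in $\R^\Lambda$. Then $\kappa Y/\sigma$ is distributed as a sum of three standard Gaussian sequences. If a linear space $\cX\subset\R^\Lambda$ contains a standard Gaussian sequence almost surely, then it contains $Y$ almost surely.
\end{cor}

\begin{proof}
Enumerate $\Lambda$ and apply Theorem \ref{thm:HST} to the first $n$ coordinates of $Y/\sigma$. Extend the three vectors by independent $\mathcal N(0,1)$ coordinates. The resulting laws on $(\R^\Lambda)^3$ have fixed marginals, so they form a tight sequence. Under any weak limit point the three components are standard Gaussian, and their sum has the finite-dimensional distributions of $\kappa Y/\sigma$.

For the second statement, choose a $\sigma$-compact set $K\subset\cX$ of full Gaussian measure. Then $K+K+K$ is a $\sigma$-compact subset of $\cX$, and it contains $\kappa Y/\sigma$ with probability one.
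\end{proof}

\end{document}
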